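\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[left=2.5cm,right=2.5cm,top=3.5cm,bottom=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\e}{\varepsilon}
\newcommand{\de}{\partial}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ol}{\overline}
\newcommand{\weak}{\rightharpoonup}
\newcommand{\wstar}{\stackrel{*}{\rightharpoonup}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
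\DeclareMathOperator{\dive}{div}

\title[Quasistatic evolutions in endochronic plasticity]{Quasistatic evolutions in endochronic plasticity: A vanishing hardening approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In Valanis' endochronic theory of plasticity there is no yield surface, and the memory of the material fades with the cumulation of the strain. The law is rate-independent and non-monotone. We prove that it admits global quasistatic evolutions in every dimension $n\ge2$, for every kernel which is a finite sum of decaying exponentials, under a safe-load condition and with no restriction on the size of the material constants. The model contains no mollification, gradient term, viscosity, or linear hardening, and time is not rescaled. The evolutions are limits of an implicit Euler scheme with vanishing hardening. We first let the cumulation converge to an unidentified limit, and then we identify it by combining the balance of energy with a balance of the second-order work.
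\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Many metals, soils, and concretes respond inelastically from the very beginning of a loading programme, and their hysteresis loops show no sharp transition between an elastic and a plastic regime. The endochronic theory, proposed by Valanis in 1971 \cite{Val71,Val80}, describes this behaviour without a yield surface. The stress is a convolution of the strain history, as in linear viscoelasticity, but the convolution is taken in an intrinsic time, which advances with the cumulation of the strain.

More precisely, let $u$ be the displacement, $Eu$ its symmetric gradient, $\sigma$ the stress, and $\sigma_D$ its deviator. The strain is decomposed as $Eu=\bA\sigma+p$, where $\bA$ is a compliance tensor and $\tr p=0$, and
\begin{equation}\label{eq:hered}
\sigma_D(t)=\int_0^t G\big(\zeta(t)-\zeta(t')\big)\,\dot p(t')\dd t',\qquad
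\zeta(t)=\int_0^t\frac{|\dot p|}{f(V)}\dd t',\qquad V(t)=\int_0^t|\dot p|\dd t' .
\end{equation}
We consider the kernels and the cyclic hardening functions
\begin{equation}\label{eq:kernel}
G(\zeta)=\sum_{j=1}^m R_j\alpha_j e^{-\alpha_j\zeta},\qquad f(V)=1-(1-f_0)e^{-\beta V},
\end{equation}
with arbitrary $R_j,\alpha_j,\beta>0$ and $f_0\in(0,1]$. If $\bA$ vanishes on deviators, then $p$ is the deviatoric strain, which is the clock of \cite{Val71}. Otherwise $p$ is the plastic strain, as in \cite{Val80}. In the latter case, for $f_0=1$, the law is also the Armstrong--Frederick--Chaboche law with zero yield stress (cf.\ \cite{WatAtl}).

The soundness of boundary value problems for \eqref{eq:hered} has been debated since the seventies \cite{San,Baz,Riv}, because the law violates the stability postulates of Drucker and Il'yushin (see also \cite{Tsa}). For instance, let $m=1$ and $R_1=\alpha_1=f_0=1$. Starting from a stress of size $b>0$, a small strain cycle of amplitude $\delta$, made of unloading and reloading, requires the negative work $-b\delta^2+o(\delta^2)$. The existence theory of plasticity, which rests on monotonicity or on energy minimisation \cite{Suq,Alb,DDM}, is therefore not applicable.

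The closest results are the following. For incrementally nonlinear laws, the problem for the velocity at one fixed state is treated in \cite{ChaCai}. For the Armstrong--Frederick model, the evolution of a single material point is well posed \cite{BroKre}. The corresponding boundary value problem has been solved with an energy inequality in place of the flow rule \cite{Che,CNO} (in \cite{CNO} with Cosserat effects), or in a rescaled time and after a regularisation of the dependence on the back stress \cite{FraSte}. A mollification is also used for other nonassociative models \cite{DDS,BFM,SteVik}, and the authors of \cite{SteVik} report that they know of no existence result without it, even at small strains. We are not aware of any existence theorem for the evolution problem associated with \eqref{eq:hered} in more than one space dimension.

In this paper we prove such a theorem (Theorem~\ref{teo:main}). The stress is $H^1$ in the original time variable, and \eqref{eq:hered} holds in the classical sense at almost every point of the body. Since $|\sigma_D|$ never exceeds $R:=\sum_jR_j$, the displacement is only a function of bounded deformation, as in perfect plasticity. We show that its singular part is carried by a fixed negligible set and evolves at the ultimate stress $R$.

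Our strategy comes from the work of Alessi, Crismale, and Orlando \cite{ACO} on damage with fatigue, where the cumulation of the strain enters the dissipation. The cumulation is not continuous under weak convergence of the rates. In \cite{ACO} it is first replaced by an unidentified limit. A balance law for the resulting weak evolution then forces the rates to converge strongly, and this identifies the limit \emph{a posteriori}. The balance used there is that of the energy, and strong convergence comes from the viscous term, which is quadratic in the rate. For this reason the identification is lost in the rate-independent limit. Our observation is that a rate-independent system has another balance law which is quadratic in the rates, namely that of Hill's second-order work $\dot\sigma:E\dot u$ \cite{Hil}. It is obtained by subtracting the incremental equations at two consecutive times, an operation used in \cite{ACO} for the \emph{a priori} estimates. Three difficulties have to be overcome.

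First, the second-order work has to be passed to the limit locally in space. The stress rates are bounded in $L^2$ and the strain rates only in $L^1$, which is outside the range of the div-curl lemma \cite{Mur}, and both may oscillate in time. In Proposition~\ref{prop:time} we show that $\dot\sigma$ can be replaced by an average of its forward difference quotients, which have the integrability of $\sigma$. Forward quotients have a favourable sign where the strain concentrates. Averaging them over many scales makes them almost symmetric, as is needed elsewhere. (Averaged quotients are used for hardening plasticity in \cite{FreLoe}, and our splitting of the body is a form of the biting lemma \cite{BalMur}.)

Second, the law degenerates at the ultimate stress, so that the second-order work does not control concentrations of the strain rate. These are controlled by the energy balance, which in turn fails to control oscillations. Lemma~\ref{lemma:pointwise} shows that a suitable combination of the two balances controls both.

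Third, the Gronwall inequality which results has the coefficient $|\dot p|$, for which no bound in $L^\infty$ is known. As both balances are local, we can apply Gronwall's Lemma to the oscillation defect separately at almost every point. The idea of propagating such a defect is borrowed from fluid mechanics \cite{Lio,LioMas}.

We do not prove uniqueness. Singular kernels, unbounded hardening functions, and the Armstrong--Frederick model with positive yield stress are not covered by our result.

\section{Assumptions on the model}\label{sec:ass}

\subsection*{Notation}
We denote by $\MM$ the symmetric $n\times n$ matrices and by $\MM_D$ the trace-free ones. The norms $\|\cdot\|_{L^r}$ refer to the space variable. For a measure $\mu$ on a subset of $\RR^n$ or $\RR^{n+1}$ we write $\mu=\mu^a+\mu^s$ for the Lebesgue decomposition, and we identify $\mu^a$ with its density. If $\mu=\mu_t\dd t$, then $\mu^a=\mu_t^a\dd t$ and $\mu^s=\mu^s_t\dd t$. Unless otherwise stated, the positive constants $c,C$ depend only on the data and on their subscripts.

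\subsection*{The reference configuration}
We adopt the setting of \cite{DDM}. The set $\Omega\subset\RR^n$, $n\ge2$, is bounded, connected, open, and of class $C^2$. Its boundary is the disjoint union of two relatively open sets $\de_D\Omega\neq\emptyset$ and $\de_N\Omega$ and of their common relative boundary, a (possibly empty) $C^2$ manifold of dimension $n-2$. We set $\Omega_D:=\Omega\cup\de_D\Omega$, $\Omega_T:=\Omega\times(0,T)$, and $H^1_D:=\{v\in H^1(\Omega;\RR^n):v=0\text{ on }\de_D\Omega\}$. The space $BD(\Omega)$ embeds into $L^{n/(n-1)}$, and compactly into $L^r$ for $r<n/(n-1)$. Its norm is equivalent to $\|u\|_{L^1(\de_D\Omega)}+|Eu|(\Omega)$.

\subsection*{Admissible strains and duality}
Given $w\in H^1(\RR^n;\RR^n)$, let $\A(w)$ be the set of all $(u,e,p)\in BD(\Omega)\times L^2(\Omega;\MM)\times\M_b(\Omega_D;\MM_D)$ such that $Eu=e+p$ in $\Omega$ and $p=(w-u)\odot\nu_{\Omega}\,\mathcal H^{n-1}$ on $\de_D\Omega$, where $\nu_\Omega$ is the outer normal. We use the following facts, for which we refer to \cite{KohTem} and to \cite[Sections~2, 5, and Appendix]{DDM}.
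\begin{itemize}
\item[(P1)] The relation $(u,e,p)\in\A(w)$ is closed under weak$^*$ convergence of $u,p$ and weak convergence of $e,w$. If $t\mapsto(u,e,p,w)$ is absolutely continuous and $(u,e,p)\in\A(w)$ for every $t$, then the weak$^*$ time derivatives exist and $(\dot u,\dot e,\dot p)\in\A(\dot w)$ for a.e.\ $t$.
\item[(P2)] Let $(u,e,p)\in\A(w)$ and $\sigma\in L^2(\Omega;\MM)$, with $\dive\sigma\in L^n$ and $\sigma_D\in L^\infty$. Then $\sigma\in L^r$ for every $r<\infty$, and there is a measure $[\sigma_D:p]\in\M_b(\Omega_D)$, linear in $\sigma$, such that
\begin{equation}\label{eq:pairing}
\int_\Omega\varphi\dd[\sigma_D:p]=-\int_\Omega\big(\varphi\,\sigma:e+\varphi\,u\cdot\dive\sigma+\sigma:(u\odot\nabla\varphi)\big)\dd x\quad\text{for }\varphi\in C_c^\infty(\Omega).
\end{equation}
It satisfies $[\sigma_D:p]^a=\sigma_D:p^a$ and $|[\sigma_D:p]^s|\le\|\sigma_D\|_{L^\infty}|p^s|$, and it is the usual product if $\sigma\in C^1(\ol\Omega;\MM)$.
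\item[(P3)] If in addition $\int_\Omega\sigma:Ev\dd x=0$ for every $v\in H^1_D$, then $[\sigma_D:p](\Omega_D)=\int_\Omega\sigma:(Ew-e)\dd x$.
\end{itemize}

\subsection*{The constitutive law}
The compliance is $\bA\sigma:=a\,\sigma_D+\frac{\tr\sigma}{n^2\kappa}I$, with $a\ge0$ and $\kappa>0$. We write \eqref{eq:hered}--\eqref{eq:kernel} in terms of the internal variable $z=(b_1,\dots,b_m,f)\in\MM_D^m\times\RR$ as
\begin{equation}\label{eq:law}
\sigma_D=Sz:=\sum_{j=1}^mR_jb_j,\qquad \dot z=F(z,\dot p),\qquad z(0)=z_0:=(0,\dots,0,f_0),
\end{equation}
where the components of $F$ are
\[
F_j(z,\xi):=\alpha_j\Big(\xi-|\xi|\frac{b_j}{f}\Big)\quad(j=1,\dots,m),\qquad F_{m+1}(z,\xi):=\beta(1-f)|\xi| .
\]
The two formulations are equivalent by the variation of constants formula. With $c_0:=f_0\min\{1,\beta/\max_j\alpha_j\}$, the internal variable will range in the compact convex set
\[
\KK:=\{z:\ f_0\le f\le1,\ \ f-|b_j|\ge c_0(1-f)\text{ for }j=1,\dots,m\}\ni z_0 .
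\]
The distance from saturation and the inelastic second-order work are
\[
d(z):=1-\max_j|b_j|,\qquad Q(z,\xi):=SF(z,\xi):\xi .
\]
Note that $d$ is concave and $1$-Lipschitz, and recall that $R=\sum_jR_j$.

\begin{lemma}\label{lemma:law}
Let $z,z'\in\KK$, let $\xi,\xi',\theta'\in\MM_D$ with $|\theta'|=1$, and let $j\le m$. Then
\begin{gather}
|F(z,\xi)-F(z',\xi')|\le C\big(|\xi-\xi'|+|\xi'|\,|z-z'|\big),\label{eq:lip}\\
S\big(F(z,\xi)-F(z,\xi')\big):(\xi-\xi')\ge c\,d(z)|\xi-\xi'|^2,\label{eq:mon}\\
|F(z,\xi)|^2+|\xi|\big(|\xi|-\xi:b_j\big)\le C\,Q(z,\xi),\label{eq:coer}\\
0\le R|\xi|-Sz:\xi\le C|F(z,\xi)|,\qquad |Sz|\le R\big(1-d(z)\big),\label{eq:sat}\\
\theta':F_j(z,\xi)\le C\sqrt{(1-\theta':b_j)\,Q(z,\xi)} .\label{eq:cross}
\end{gather}
\end{lemma}

\begin{proof}
Set $\tilde b_j:=b_j/f$, so that $|\tilde b_j|\le1$. By the definition of $\KK$, for every unit $\theta\in\MM_D$
\[
1-f\le C(1-\theta:\tilde b_j),\qquad c(1-\theta:b_j)\le1-\theta:\tilde b_j\le C(1-\theta:b_j),\qquad|\theta-\tilde b_j|^2\le2(1-\theta:\tilde b_j).
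\]
Inequality \eqref{eq:lip} is clear. The left-hand side of \eqref{eq:mon} is at least $\sum_jR_j\alpha_j(1-|\tilde b_j|)|\xi-\xi'|^2$, which gives \eqref{eq:mon}. Let now $\xi=|\xi|\theta$ and $y_j:=1-\theta:\tilde b_j$. Then $Q(z,\xi)=|\xi|^2\sum_jR_j\alpha_jy_j$ and $\theta:F_j(z,\xi)=\alpha_j|\xi|y_j$, whence \eqref{eq:coer} and \eqref{eq:sat}.

For \eqref{eq:cross} it is enough to show that $\theta':(\theta-\tilde b_j)\le3\sqrt{y_jy'_j}$, where $y_j':=1-\theta':\tilde b_j$. If $y_j'\le y_j$, we use that the left-hand side is at most $y_j'$. If $y_j\le y'_j$, we write it as
\[
y_j+(\theta'-\tilde b_j):(\theta-\tilde b_j)-|\theta-\tilde b_j|^2\le y_j+2\sqrt{y_jy'_j} .\qedhere
\]
\end{proof}

\subsection*{Boundary conditions, loads, and initial data}
The body is initially in its virgin state. We prescribe a displacement $w$ on $\de_D\Omega$, a body force $-\dive\varrho$, and a traction $\varrho\nu_\Omega$ on $\de_N\Omega$, where
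\[
w\in H^1(0,T;H^1(\RR^n;\RR^n)),\qquad\varrho\in H^1(0,T;C^1(\ol\Omega;\MM)),\qquad w(0)=0,\quad\varrho(0)=0 .
\]
We assume the safe-load condition
\begin{equation}\label{eq:safe}
|\varrho_D|\le R-\delta_0\quad\text{in }\ol{\Omega_T},\quad\text{for some }\delta_0>0 .
\end{equation}
A stress $\sigma\in L^2(\Omega;\MM)$ is \emph{in equilibrium at time $t$} if $\int_\Omega(\sigma-\varrho(t)):Ev\dd x=0$ for every $v\in H^1_D$.

\section{Incremental problems}

\subsection*{Construction of discrete-time evolutions}
Let $\tau=\tau_k:=T/k$ and $t^i:=i\tau$, and let $\e=\e_k\in(0,1]$ be any sequence tending to $0$. We start from $(u^0,\sigma^0,p^0,z^0):=(0,0,0,z_0)$. For $i=1,\dots,k$ we look for $u^i\in w(t^i)+H^1_D$ and for $\sigma^i,p^i,z^i$ in $L^2$, with $\tr p^i=0$, such that $\sigma^i$ is in equilibrium at time $t^i$ and
\begin{equation}\label{eq:scheme}
Eu^i=\bA\sigma^i+p^i,\qquad\sigma_D^i=Sz^i+\e p^i,\qquad z^i-z^{i-1}=F(z^i,p^i-p^{i-1}).
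\end{equation}

\begin{lemma}\label{lemma:scheme}
The incremental problems have a unique solution. Almost everywhere in $\Omega$ it satisfies $z^i\in\KK$ and
\begin{equation}\label{eq:barrier}
d(z^i)\ge f_0\exp\Big(-C\sum_{l=1}^i|p^l-p^{l-1}|\Big).
\end{equation}
\end{lemma}

\begin{proof}
For $z\in\KK$ and $q\in\MM_D$, the equation $z^+-z=F(z^+,q)$ has the unique solution
\[
f^+=\frac{f+\beta|q|}{1+\beta|q|}\in[f,1],\qquad b_j^+=\frac{b_j+\alpha_jq}{1+\alpha_j\psi},\qquad\text{where }\psi:=\frac{|q|}{f^+} .
\]
It satisfies
\[
(1+\alpha_j\psi)(f^+-|b_j^+|)\ge f^+-|b_j|=f-|b_j|+\beta|q|(1-f^+).
\]
The right-hand side is at least $(c_0+\beta|q|)(1-f^+)\ge c_0(1+\alpha_j\psi)(1-f^+)$, so $z^+\in\KK$. It is also at least $f-|b_j|$, so $f^+-|b_j^+|\ge(f-|b_j|)e^{-\alpha_j|q|/f_0}$. This yields \eqref{eq:barrier}.

As a function of $|q|$, $f^+$ is positive, nondecreasing, and concave, hence $0\le\psi'\le1/f^+$. The differential of $q\mapsto b_j^+$ at $q\ne0$ is
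\[
\xi\mapsto\frac{\alpha_j}{1+\alpha_j\psi}\Big(\xi-\psi'\,\frac{q:\xi}{|q|}\,b_j^+\Big),
\]
and $|\psi'b_j^+|\le1$. Thus $q\mapsto Sz^+$ is Lipschitz and monotone. It follows that in \eqref{eq:scheme} the maps $p^i\mapsto\sigma^i_D$ and $p^i\mapsto(Eu^i)_D=a\sigma^i_D+p^i$ are Lipschitz and strongly monotone, uniformly in $x$. Since $\tr\sigma^i=n\kappa\dive u^i$, the same is true of $Eu^i\mapsto\sigma^i$. We conclude by Korn's inequality and the Browder--Minty Theorem.
\end{proof}

We denote by $u_k,\sigma_k,p_k,z_k,w_k,\varrho_k$ the piecewise affine interpolations of the values at the nodes, and we set $s_k:=Sz_k$. A bar denotes the piecewise constant interpolation, e.g., $\ol z_k(t):=z^i$ and $\ol t:=t^i$ for $t\in(t^{i-1},t^i]$. All these functions, the data, and later their limits, are extended as constants to $t\le0$ and to $t\ge T$. Then $w_k\to w$ and $\varrho_k\to\varrho$ strongly in the spaces of the data, and
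\[
Eu_k=\bA\sigma_k+p_k,\qquad(\sigma_k)_D=s_k+\e p_k,\qquad\dot z_k=F(\ol z_k,\dot p_k).
\]
By equilibrium, for every $t'\in\RR$ and a.e.\ $t\in\RR$,
\begin{equation}\label{eq:orth}
\int_\Omega(\sigma_k-\varrho_k)(t'):(E\dot u_k-E\dot w_k)(t)\dd x=0 .
\end{equation}
Setting $Q_k:=Q(\ol z_k,\dot p_k)=\dot s_k:\dot p_k$, the second-order work is
\begin{equation}\label{eq:W}
W_k:=\dot\sigma_k:E\dot u_k=\bA\dot\sigma_k:\dot\sigma_k+Q_k+\e|\dot p_k|^2\ge c\big(|\dot\sigma_k|^2+|\dot z_k|^2\big),
\end{equation}
where the inequality follows from \eqref{eq:coer}.

\subsection*{\emph{A priori} bounds on discrete-time evolutions}

\begin{proposition}[\emph{A priori} bounds]\label{prop:bounds}
For $k$ large,
\begin{equation}\label{eq:bounds}
\int_0^T\Big(\|W_k\|_{L^1}+\|\dot p_k\|_{L^1}^2+\|\dot u_k\|_{BD}^2+\e\|\dot u_k\|^2_{H^1}\Big)\dd t+\sup_t\e\|p_k(t)\|_{L^2}^2\le C .
\end{equation}
\end{proposition}

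\begin{proof}
Let $y:=\|W_k\|_{L^1}$, $Y(t):=1+\int_0^{\ol t}y\dd t'$, and $\Lambda:=\|\dot w_k\|_{H^1}+\|\dot\varrho_k\|_{L^\infty}$. By \eqref{eq:W} we have $\|\ol\sigma_k\|^2_{L^2}+\e\|\ol p_k\|^2_{L^2}\le CY$. From \eqref{eq:sat}, \eqref{eq:safe}, and \eqref{eq:orth} with $t'=\ol t$ we get
\[
\delta_0\|\dot p_k\|_{L^1}-C\sqrt y\le\int_\Omega(S\ol z_k-\ol\varrho_k):\dot p_k\dd x=\int_\Omega\big((\ol\sigma_k-\ol\varrho_k):(E\dot w_k-\bA\dot\sigma_k)-\e\ol p_k:\dot p_k\big)\dd x,
\]
so that $\|\dot p_k\|_{L^1}\le C\sqrt Y(\sqrt y+\Lambda)$. Subtracting \eqref{eq:orth} at two consecutive nodes $t'$ gives
\[
y=\int_\Omega\big(\dot\sigma_k:E\dot w_k+\dot\varrho_k:(\bA\dot\sigma_k+\dot p_k-E\dot w_k)\big)\dd x\le C\Lambda\sqrt Y(\sqrt y+\Lambda).
\]
Hence $y\le C\Lambda^2Y$. The integral of $\Lambda^2$ over $(0,T)$ is bounded, and its integrals over the single time steps tend to $0$ uniformly. The discrete Gronwall Lemma therefore gives $Y\le C$ for $k$ large. The bounds on $\dot u_k$ follow from $E\dot u_k=\bA\dot\sigma_k+\dot p_k$, the boundary condition, and Korn's inequality.
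\end{proof}

\subsection*{Time regularity of the discrete rates}
The next lemma bounds the work of a future increment of the stress on the present strain rate. It does not require $z_k$ to be far from saturation.

\begin{lemma}\label{lemma:forward}
For a.e.\ $(x,t)\in\Omega_T$ and every $h\ge\tau$,
\[
\big(s_k(t+h)-s_k(t)\big):\dot p_k(t)\le\tau Q_k(t)+C\sqrt{Q_k(t)}\,\min\Big\{1,\int_t^{t+2h}\sqrt{Q_k}\dd t'\Big\}.
\]
\end{lemma}

\begin{proof}
Let $\xi^l$ and $Q^l$ be the values of $\dot p_k$ and $Q_k$ on $(t^{l-1},t^l)$. Let $t\in(t^{i-1},t^i)$ and $\xi^i=|\xi^i|\theta$ with $|\theta|=1$. Clearly $(s_k(t^i)-s_k(t)):\xi^i\le\tau Q^i$. The matrix $s_k(t+h)$ is a convex combination of values $s_k(t^l)$ with $t^i\le t^l\le t+2h$. It is thus enough to estimate, for such $l$ and for fixed $j$,
\[
(b_j^l-b_j^i):\xi^i=|\xi^i|(y^i-y^l),\qquad\text{where }y^l:=1-\theta:b_j^l\in[0,2].
\]
By \eqref{eq:cross} we have $y^{l-1}-y^l=\tau\,\theta:F_j(z^l,\xi^l)\le C\tau\sqrt{y^lQ^l}$ for every $l$, and hence $\sqrt{y^{l-1}}-\sqrt{y^l}\le C\tau\sqrt{Q^l}$. Summing up, we obtain
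\[
\sqrt{y^i}-\sqrt{y^l}\le C\min\Big\{1,\int_t^{t+2h}\sqrt{Q_k}\dd t'\Big\}.
\]
To conclude, we note that $y^i-y^l\le2\sqrt{y^i}(\sqrt{y^i}-\sqrt{y^l})$ and that $|\xi^i|\sqrt{y^i}\le C\sqrt{Q^i}$ by \eqref{eq:coer}.
\end{proof}

For $L\ge1$ we introduce the forward average in time
\begin{equation}\label{eq:K}
\K_Lg(t):=\frac1L\int_{e^{-2L}}^{e^{-L}}\Big(\frac1h\int_t^{t+h}g\dd t'\Big)\frac{\dd h}{h}=\int_0^\infty\phi_L(h)\,g(t+h)\dd h ,
\end{equation}
where $\phi_L$ is a probability density supported in $[0,e^{-L}]$, and the quantity
\[
D_L(g):=\frac12\int_0^\infty\phi_L(h)\int_\RR|g(t+h)-g(t)|^2\dd t\dd h .
\]
Their elementary properties are collected in Lemma~\ref{lemma:K} in the Appendix.

\begin{proposition}[Approximation of the second-order work]\label{prop:time}
Along a subsequence,
\[
\lim_{L\to\infty}\limsup_{k\to\infty}\int_{\Omega_T}\big|W_k-\K_L\dot\sigma_k:E\dot u_k\big|\dd x\dd t=0 .
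\]
\end{proposition}

\begin{proof}
The functions $Z_k:=\int_0^T(|\dot p_k|+W_k)\dd t$ are bounded in $L^1(\Omega)$. We choose the subsequence so that the images of the Lebesgue measure under $Z_k$ converge narrowly to a measure $\pi$ on $[0,\infty)$. This has finite first moment, so
\[
\delta(M):=\int_{[M,\infty)}y\dd\pi(y)\to0\quad\text{as }M\to\infty .
\]
Set $\Omega_k^M:=\{Z_k\le M\}$. We write $o(1)$ for quantities such that $\lim_L\limsup_k|o(1)|=0$, the other parameters being fixed. We split
\[
J:=(\dot\sigma_k-\K_L\dot\sigma_k):E\dot u_k=J_1+J_2,\qquad J_1:=(g_k-\K_Lg_k)\cdot g_k,\qquad J_2:=(\dot s_k-\K_L\dot s_k):\dot p_k,
\]
where $g_k:=(\bA^{1/2}\dot\sigma_k,\sqrt\e\,\dot p_k)$ is bounded in $L^2(\Omega_T)$.

\emph{Step 1: the integral of $J$.} By \eqref{eq:orth},
\[
\int_{\Omega_T}J=\int_{\Omega_T}\dot\sigma_k:(E\dot w_k-\K_L^*E\dot w_k)+\int_{\Omega_T}(\dot\varrho_k-\K_L\dot\varrho_k):(E\dot u_k-E\dot w_k).
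\]
We use \eqref{eq:bounds}, the strong convergence of the data, and the continuity of translations in $L^2(\RR;L^2)$ and in $L^2(\RR;C(\ol\Omega))$. This gives
\begin{equation}\label{eq:step1}
\int_{\Omega_T}J=o(1).
\end{equation}

\emph{Step 2: the points of $\Omega_k^M$.} Fix $x\in\Omega_k^M$. By \eqref{eq:barrier} we have $d(\ol z_k)\ge c_M$ for all times, so $\int|\dot p_k|^2\dd t\le C_M$ by \eqref{eq:mon} with $\xi'=0$. Moreover $|\ol z_k(t+h)-\ol z_k(t)|\le C_M\sqrt{h+\tau}$ by \eqref{eq:W}. Let $\Delta_hg(t):=g(t+h)-g(t)$. By \eqref{eq:lip},
\[
\Big|\Delta_h\dot s_k(t)-S\Big(F\big(\ol z_k(t+h),\dot p_k(t+h)\big)-F\big(\ol z_k(t+h),\dot p_k(t)\big)\Big)\Big|\le C_M\sqrt{h+\tau}\,|\dot p_k(t)| .
\]
Hence \eqref{eq:lip}, \eqref{eq:mon}, and Lemma~\ref{lemma:K} give, with $\vartheta:=1/L+\sqrt\tau$,
\begin{equation}\label{eq:step2}
\int_0^TJ_2\dd t\ge c_MD_L(\dot p_k)-C_M\vartheta,\qquad\int_0^T|J_2|\dd t\le C_M\big(D_L(\dot p_k)+\vartheta\big)^{1/2}.
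\end{equation}

\emph{Step 3: the other points.} Since $Q_k\ge0$, the negative part $J_2^-$ is at most $(\K_L\dot s_k:\dot p_k)^+$. For $\tau\le e^{-2L}$ we divide the inequality of Lemma~\ref{lemma:forward} by $h$ and average as in \eqref{eq:K}. Using either term of the minimum and the Cauchy--Schwarz inequality, we find
\[
\int_0^TJ_2^-\dd t\le\min\big\{CZ_k,\ C_L(\sqrt{Z_k}+\tau Z_k)\big\}\quad\text{a.e.\ in }\Omega .
\]
Let $N>M$. We use the first bound on $\{M\le Z_k\le N\}$ and the second one on $\{Z_k>N\}$. The upper limits of the two contributions as $k\to\infty$ are at most $C\delta(M)$ and $C_L/\sqrt N$. Letting $N\to\infty$, we obtain for every $L$
\begin{equation}\label{eq:step3}
\limsup_{k\to\infty}\int_{\Omega\setminus\Omega_k^M}\int_0^TJ_2^-\dd t\dd x\le C\delta(M),
\end{equation}
with $C$ independent of $L$.

\emph{Step 4: conclusion.} Let $M'\ge M$. By Lemma~\ref{lemma:K} we have $\int J_1\dd t=D_L(g_k)$. On $\Omega_k^{M'}\setminus\Omega_k^M$ we have $\int J_2\dd t\ge-C_{M'}\vartheta$ by \eqref{eq:step2}. Thus \eqref{eq:step1}--\eqref{eq:step3} imply
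\begin{equation}\label{eq:step4}
\int_\Omega D_L(g_k)\dd x+c_M\int_{\Omega_k^M}D_L(\dot p_k)\dd x+\int_{\Omega\setminus\Omega_k^{M'}}\int_0^TJ_2^+\dd t\dd x\le C\delta(M')+o(1).
\end{equation}
As $M'$ is arbitrary, the first two terms are $o(1)$. Lemma~\ref{lemma:K} and \eqref{eq:step2} then show that the integrals of $|J_1|$ over $\Omega_T$ and of $|J_2|$ over $\Omega_k^M\times(0,T)$ are $o(1)$. By \eqref{eq:step3} and by \eqref{eq:step4} with $M'=M$, the remaining integral of $|J_2|$ is at most $C\delta(M)+o(1)$. We conclude by letting $M\to\infty$.
\end{proof}

\section{Existence of quasistatic evolutions}

We now let the time step and the hardening vanish together. The notion of solution is the following.

\begin{definition}\label{def:evol}
A \emph{quasistatic evolution} is a quadruple $(u,\sigma,p,z)$, with $u\in AC([0,T];BD(\Omega))$, $p\in AC([0,T];\M_b(\Omega_D;\MM_D))$, and $\sigma,z\in H^1(0,T;L^2)$, which equals $(0,0,0,z_0)$ at $t=0$ and satisfies:
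\begin{itemize}
\item[(ev0)] \emph{kinematic admissibility}: $(u(t),\bA\sigma(t),p(t))\in\A(w(t))$ for every $t$;
\item[(ev1)] \emph{equilibrium}: $\sigma(t)$ is in equilibrium at time $t$, for every $t$;
\item[(ev2)] \emph{endochronic law}: $p^a(t)=\int_0^t\dot p^a\dd t'$ for every $t$, and a.e.\ in $\Omega_T$
\[
z\in\KK,\qquad\sigma_D=Sz,\qquad\dot z=F(z,\dot p^a);
\]
\item[(ev3)] \emph{slip at the ultimate stress}: $[\sigma_D(t):\dot p(t)]^s=R\,|\dot p^s(t)|$ on $\Omega_D$, for a.e.\ $t$.
\end{itemize}
Here $\dot p^a(t)$ and $\dot p^s(t)$ are the two parts of the measure $\dot p(t)$.
\end{definition}

\begin{remark}
By (ev2), formula \eqref{eq:hered} holds at a.e.\ point of $\Omega$ for the absolutely continuous function $t\mapsto p^a(t;x)$. Condition (ev3) expresses the same law where the strain is infinite, so that $f=1$ and every $b_j$ is the direction of the strain rate. Given (ev0)--(ev2), by (P2) and (P3) it is equivalent to the energy balance
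\[
\begin{split}
\frac12\int_\Omega\Big(\bA\sigma:\sigma+\sum_j\frac{R_j}{\alpha_j}|b_j|^2\Big)(T)\dd x&+\int_{\Omega_T}\frac{|\dot p^a|}{f}\sum_jR_j|b_j|^2\dd x\dd t+R\int_0^T|\dot p^s|(\Omega_D)\dd t\\
&=\int_{\Omega_T}\big((\sigma-\varrho):E\dot w+\varrho:\bA\dot\sigma\big)\dd x\dd t+\int_0^T\!\!\int_{\Omega_D}\varrho_D:\mathrm d\dot p\dd t ,
\end{split}
\]
whose right-hand side is the work of the external loading.
\end{remark}

The main result of the paper is the following.

\begin{theorem}\label{teo:main}
Under the assumptions of Section~\ref{sec:ass} there exists a quasistatic evolution. More precisely, for every choice of $\e_k\to0$, a subsequence of the discrete-time evolutions converges to a quasistatic evolution $(u,\sigma,p,z)$ in the following sense:
\begin{gather}
u_k(t)\wstar u(t)\text{ in }BD(\Omega),\qquad p_k(t)\wstar p(t)\text{ in }\M_b(\Omega_D;\MM_D),\qquad\text{for every }t,\label{eq:conv1}\\
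\sigma_k\to\sigma,\quad z_k\to z\quad\text{in }C([0,T];L^2),\qquad\dot p_k\to\dot p^a\quad\text{in measure on }\Omega_T,\label{eq:conv2}\\
|\dot p_k|\dd x\dd t\wstar|\dot p(t)|\dd t\quad\text{in }\M_b(\ol{\Omega_T}).\label{eq:conv3}
\end{gather}
Moreover $\max_t|\sigma_D(t;x)|<R$ for a.e.\ $x\in\Omega$, and for a.e.\ $t$ the measure $\dot p^s(t)$ is concentrated on a Lebesgue-negligible set independent of $t$.
\end{theorem}

In the proof we first describe the limit of the cumulation by a Young measure and a concentration measure. We then derive two balance laws for these objects (Propositions~\ref{prop:energy} and~\ref{prop:second}), from which we deduce that there are no oscillations and no diffuse concentrations (Proposition~\ref{prop:strong}). We work along the subsequence of Proposition~\ref{prop:time}, and we extract further subsequences without relabelling.

\subsection*{Compactness}
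By \eqref{eq:W}, \eqref{eq:bounds}, and the Arzel\`a--Ascoli Theorem we may assume that $\sigma_k\weak\sigma$ and $z_k\weak z$ in $H^1(0,T;L^2)$, that \eqref{eq:conv1} holds with $u$ and $p$ absolutely continuous, and that $\dot u_k\weak\dot u$ in $L^2(0,T;L^{n/(n-1)})$. The initial condition, (ev0), and (ev1) pass to the limit. Since $\KK$ is convex and $\|\e p_k(t)\|_{L^2}\le C\sqrt\e$, we have $z\in\KK$ and $\sigma_D=Sz$.

Let $\mu$ be the weak$^*$ limit of $\int_0^T|\dot p_k|\dd t$ in $\M_b(\Omega)$. The function $-\log d$ is convex and lower semicontinuous on $\KK$, and $-\log d(z_k(t))\le C+C\int_0^T|\dot p_k|\dd t'$ by \eqref{eq:barrier}. Hence $-\log d(z(t))\le C+C\mu^a$ a.e.\ in $\Omega$, for every $t$. As $z(\cdot\,;x)$ is continuous, we deduce that
\begin{equation}\label{eq:d0}
d_0(x):=\min_{t\in[0,T]}d(z(t;x))>0\quad\text{for a.e.\ }x\in\Omega .
\end{equation}

To control the pressure we use the Bogovski\u\i\ operator $\mathcal B$. It is a linear right inverse of the divergence, bounded from the functions of $L^r(\Omega)$ with zero mean into $W_0^{1,r}(\Omega;\RR^n)$ for every $r\in(1,\infty)$, see \cite[Section~III.3]{Gal}. Testing the equilibrium condition with functions in the range of $\mathcal B$, we obtain
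\begin{equation}\label{eq:pressure}
\tfrac1n\tr(\sigma_k-\varrho_k)=\mathcal T\big((\sigma_k-\varrho_k)_D\big)+\frac1{n|\Omega|}\int_\Omega\tr(\sigma_k-\varrho_k)\dd x,
\end{equation}
where the linear operator $\mathcal T$ is bounded in $L^r$ for every $r\in(1,\infty)$. Therefore $\sigma_k=\sigma_k'+\sigma_k''$, where $\sigma''_k:=\e(p_k+(\mathcal Tp_k)I)$ and
\begin{equation}\label{eq:split}
\sup_t\|\sigma_k'(t)\|_{L^r}\le C_r\quad\text{for every }r<\infty,\qquad\sup_t\|\sigma_k''(t)\|_{L^2}\le C\sqrt\e .
\end{equation}

\begin{lemma}\label{lemma:divcurl}
For every $h\ge0$, in the sense of distributions on $\Omega_T$,
\[
\sigma_k(t+h):E\dot u_k(t)\to\sigma(t+h):\bA\dot\sigma(t)+[\sigma_D(t+h):\dot p(t)]\dd t .
\]
The left-hand side is bounded in $L^1(\Omega_T)$, uniformly in $k$ and $h$.
\end{lemma}

\begin{proof}
The bound follows from \eqref{eq:bounds} and $|s_k|\le R$. We denote the shift in time by a superscript $h$. For $\varphi\in C_c^\infty(\Omega_T)$,
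\[
\int_{\Omega_T}\varphi\,\sigma_k^h:E\dot u_k=-\int_{\Omega_T}\big(\varphi\,\dot u_k\cdot\dive\varrho_k^h+\sigma_k^h:(\dot u_k\odot\nabla\varphi)\big).
\]
In view of \eqref{eq:pairing} and of the weak convergence of $\dot u_k$, it suffices to prove that the integral of $(\sigma^h_k-\sigma^h):(\dot u_k\odot\nabla\varphi)$ tends to $0$.

Fix $r>n$. For every $t$ we have $\sigma_k'(t)\weak\sigma(t)$ in $L^r$, and $BD(\Omega)$ is compactly embedded in $L^{r/(r-1)}$. Hence
\[
\sup_{\|v\|_{BD}\le1}\Big|\int_\Omega(\sigma'_k-\sigma)(t+h):\big(v\odot\nabla\varphi(t)\big)\dd x\Big|
\]
tends to $0$ for every $t$. It is bounded by \eqref{eq:split}, so it tends to $0$ in $L^2(0,T)$. By \eqref{eq:bounds} the contribution of $\sigma_k'-\sigma$ vanishes in the limit. That of $\sigma_k''$ is at most $C\sqrt\e\,\|\dot u_k\|_{L^2(\Omega_T)}$. This tends to $0$ by \eqref{eq:bounds}, since $\|v\|_{L^2}\le\delta\|v\|_{H^1}+C_\delta\|v\|_{L^1}$ for every $\delta>0$.
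\end{proof}

\subsection*{Balance laws in weak form}
The pairs $(\ol z_k,\dot p_k)$ are bounded in $L^1(\Omega_T)$, so we may assume that they generate a Young measure \cite{Bal}, that is, a family of probability measures on $\KK\times\MM_D$ indexed by $(x,t)$. We denote its variables by $(\hat z,\hat\xi)$ and the mean by $\av{\cdot}$, and we set $\hat v:=F(\hat z,\hat\xi)$. Let $\Phi$ be continuous. If $\Phi(\ol z_k,\dot p_k)$ is bounded in $L^2$, it converges weakly to $\av\Phi$. If $\Phi\ge0$, every weak$^*$ limit of $\Phi(\ol z_k,\dot p_k)$ in the sense of measures is at least $\av\Phi$. As $|\ol z_k-z_k|\le\tau|\dot z_k|$, we have in particular
\begin{equation}\label{eq:means}
\av{\hat z}=z,\qquad\av{\hat v}=\dot z .
\end{equation}
We define the concentration measures $\lambda$ and $\omega$ on $\ol{\Omega_T}$ by
\begin{equation}\label{eq:conc}
|\dot p_k|\wstar\av{|\hat\xi|}+\lambda,\qquad\dot p_k\wstar\av{\hat\xi}+\omega .
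\end{equation}
Choosing $\Phi=|\xi|-\theta:\xi$ with $|\theta|=1$, we see that $|\omega|\le\lambda$. By \eqref{eq:conv1},
\begin{equation}\label{eq:pa}
\dot p^a=\av{\hat\xi}+\omega^a,\qquad\dot p^s(t)\dd t=\omega^s\quad\text{on }\Omega_D\times[0,T].
\end{equation}
The functions $R|\dot p_k|-S\ol z_k:\dot p_k$ are bounded in $L^2(\Omega_T)$ by \eqref{eq:sat}, and $|(S\ol z_k-s_k):\dot p_k|\le\tau Q_k$. Therefore
\begin{equation}\label{eq:work}
s_k:\dot p_k\wstar\av{S\hat z:\hat\xi}+R\lambda\quad\text{in }\M_b(\ol{\Omega_T}).
\end{equation}

\begin{proposition}[Energy balance in weak form]\label{prop:energy}
There exists $P\in W^{1,1}(0,T;L^1(\Omega))$, with $P\ge0$ and $P(0)=0$, such that
\begin{equation}\label{eq:E}
\dot P+\av{S(\hat z-z):\hat\xi}+R\,d(z)\lambda^a\le0\quad\text{a.e.\ in }\Omega_T .
\end{equation}
\end{proposition}

\begin{proof}
Let $P_k:=\frac12\bA(\sigma_k-\sigma):(\sigma_k-\sigma)+\frac\e2|p_k|^2$. By \eqref{eq:bounds} the functions $\dot P_k$ are bounded in $L^2(0,T;L^1)$. We may assume that they converge weakly$^*$ to a measure $\Pi$, which does not charge any set $\ol\Omega\times\{t\}$. We pass to the limit in the identity
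\[
\sigma_k:E\dot u_k=\dot P_k+s_k:\dot p_k+\sigma:\bA\dot\sigma_k+(\sigma_k-\sigma):\bA\dot\sigma
\]
by means of \eqref{eq:work} and of Lemma~\ref{lemma:divcurl} with $h=0$. This gives
\[
\Pi+\av{S\hat z:\hat\xi}+R\lambda=[\sigma_D(t):\dot p(t)]\dd t\quad\text{in }\Omega_T .
\]
We take the absolutely continuous and the singular parts, using (P2), \eqref{eq:pa}, and \eqref{eq:sat}:
\[
\Pi^a+\av{S(\hat z-z):\hat\xi}+R\lambda^a=Sz:\omega^a\le R(1-d(z))\lambda^a,\qquad\Pi^s+R\lambda^s\le R|\omega^s|\le R\lambda^s .
\]
Thus \eqref{eq:E} holds for $P(t):=\int_0^t\Pi^a\dd t'$, and $\Pi^s\le0$ in $\Omega_T$. For every nonnegative $\chi\in C_c(\Omega)$ it follows that
\[
\int_\Omega\chi P(t)\dd x\ge\int_{\Omega\times(0,t)}\chi\dd\Pi=\lim_{k\to\infty}\int_\Omega\chi P_k(t)\dd x\ge0 .\qedhere
\]
\end{proof}

\begin{proposition}[Second-order work in weak form]\label{prop:second}
We have
\begin{equation}\label{eq:R}
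\av{Q(\hat z,\hat\xi)}\le S\dot z:\big(\av{\hat\xi}+\omega^a\big)\quad\text{a.e.\ in }\Omega_T .
\end{equation}
\end{proposition}

\begin{proof}
Let $W$ be the weak$^*$ limit of $W_k$ in $\M_b(\Omega_T)$. By \eqref{eq:W} and lower semicontinuity,
\[
W^a\ge\bA\dot\sigma:\dot\sigma+\av{Q(\hat z,\hat\xi)} .
\]
For fixed $L$, the function $\K_L\dot\sigma_k(t)$ is an average of the quotients $(\sigma_k(t+h)-\sigma_k(t))/h$ with $h\ge e^{-2L}$. By Lemma~\ref{lemma:divcurl}, dominated convergence in $h$, and the linearity of \eqref{eq:pairing},
\[
\K_L\dot\sigma_k:E\dot u_k\wstar W^L:=\K_L\dot\sigma:\bA\dot\sigma+[(\K_L\dot\sigma)_D(t):\dot p(t)]\dd t\quad\text{in }\M_b(\Omega_T).
\]
The deviator and the divergence of $\K_L\dot\sigma(t)$ are bounded, so (P2) gives $(W^L)^a=\K_L\dot\sigma:(\bA\dot\sigma+\dot p^a)$. By Proposition~\ref{prop:time}, $W^L\to W$ in total variation, hence $(W^L)^a\to W^a$ in $L^1(\Omega_T)$. On the other hand $\K_L\dot\sigma\to\dot\sigma$ in $L^2(\Omega_T)$, and therefore in measure. Thus $W^a=\bA\dot\sigma:\dot\sigma+S\dot z:\dot p^a$, and \eqref{eq:R} follows from \eqref{eq:pa}.
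\end{proof}

\subsection*{Identification of the cumulation}
The two balance laws are combined through the next inequality. Only one of the two states in it has to be far from saturation. We set $C_1:=2\sum_jR_j\alpha_j$, so that $|SF(z,\eta)|\le C_1|\eta|$.

\begin{lemma}\label{lemma:pointwise}
Let $d_0>0$ and $\gamma:=Rd_0/(2C_1)$. There exist $c_*,C_*>0$, depending on $d_0$, with the following property. Let $z,\hat z\in\KK$ with $d(z)\ge d_0$, let $\eta,\hat\xi\in\MM_D$, and let $\ell>0$ with $\ell\ge|\eta|$. Then $v:=F(z,\eta)$ and $\hat v:=F(\hat z,\hat\xi)$ satisfy
\[
\frac\gamma\ell\,S(\hat v-v):(\hat\xi-\eta)+S(\hat z-z):(\hat\xi-\eta)\ge\frac{c_*}\ell|\hat v-v|^2-C_*\ell\,|\hat z-z|^2 .
\]
\end{lemma}

\begin{proof}
By homogeneity we may assume that $\ell=1$. We call $X$ the left-hand side, and we let the constants depend on $d_0$.

If $|\hat z-z|\le d_0/2$, then $d(\hat z)\ge d_0/2$. We add and subtract $F(\hat z,\eta)$ and use \eqref{eq:lip} and \eqref{eq:mon} to get
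\[
X\ge c|\hat\xi-\eta|^2-C|\hat z-z|\,|\hat\xi-\eta|,\qquad|\hat v-v|\le C|\hat\xi-\eta|+C|\hat z-z| .
\]
The claim follows from Young's inequality.

Let now $|\hat z-z|>d_0/2$. By \eqref{eq:coer} and \eqref{eq:sat},
\begin{align*}
S(\hat v-v):(\hat\xi-\eta)&=Q(\hat z,\hat\xi)+Q(z,\eta)-S\hat v:\eta-Sv:\hat\xi\ge c|\hat v|^2-C|\hat v|-C_1|\hat\xi|,\\
S(\hat z-z):(\hat\xi-\eta)&\ge Rd_0|\hat\xi|-C|\hat v|-C .
\end{align*}
By the choice of $\gamma$, the terms with $|\hat\xi|$ give a nonnegative contribution to $X$. As $|v|\le C$, we get $X\ge c|\hat v-v|^2-C$. This is the claim, since $1\le4|\hat z-z|^2/d_0^2$.
\end{proof}

\begin{proposition}[Strong convergence of discrete-time evolutions]\label{prop:strong}
We have $\lambda^a=0$, and the Young measure is the Dirac mass at $(z,\dot p^a)$ a.e.\ in $\Omega_T$. In particular $\dot z=F(z,\dot p^a)$, and \eqref{eq:conv2} holds.
\end{proposition}

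\begin{proof}
Let $U:=\av{|\hat z-z|^2}=\av{|\hat z|^2}-|z|^2$. The functions $|z_k|^2$ converge to $\av{|\hat z|^2}$ weakly in $H^1(0,T;L^2)$. Their derivatives differ from $2\ol z_k\cdot F(\ol z_k,\dot p_k)$ by at most $2\tau|\dot z_k|^2$. By \eqref{eq:means} it follows that
\begin{equation}\label{eq:U}
U\in H^1(0,T;L^2(\Omega)),\qquad U(0)=0,\qquad\dot U=2\av{(\hat z-z)\cdot\hat v} .
\end{equation}

We fix a point $x$ such that $d_0=d_0(x)>0$, the functions $z,P,U$ are absolutely continuous in time at $x$, and \eqref{eq:means}, \eqref{eq:E}, \eqref{eq:R}, \eqref{eq:U} hold at $x$ for a.e.\ $t$. Almost every point has these properties. From now on the constants may depend on $x$.

By \eqref{eq:lip} and \eqref{eq:mon} the map $SF(z,\cdot)$ is a bijection of $\MM_D$. For a.e.\ $t$ we define $\eta$ and $v$ by
\[
SF(z,\eta)=S\dot z,\qquad v:=F(z,\eta).
\]
Then $|\eta|\le\ell:=1+C|\dot z|$, and $\ell\in L^1(0,T)$. Both $S(\hat v-v)$ and $\hat z-z$ have zero mean. Hence \eqref{eq:R} and \eqref{eq:E} give
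\[
\av{S(\hat v-v):(\hat\xi-\eta)}\le Sv:\omega^a\le C_1\ell\lambda^a,\qquad\dot P+\av{S(\hat z-z):(\hat\xi-\eta)}+Rd_0\lambda^a\le0 .
\]
We multiply the first inequality by $\gamma/\ell$, add the second one, and apply Lemma~\ref{lemma:pointwise}:
\[
\dot P+\frac{c_*}\ell\av{|\hat v-v|^2}+\frac{Rd_0}2\lambda^a\le C_*\ell\,U .
\]
Moreover $\dot U=2\av{(\hat z-z)\cdot(\hat v-v)}\le\frac{c_*}{2\ell}\av{|\hat v-v|^2}+C\ell\,U$. Since $P\ge0$, we arrive at
\[
\frac{\mathrm d}{\mathrm dt}(P+U)+\frac{c_*}{2\ell}\av{|\hat v-v|^2}+\frac{Rd_0}2\lambda^a\le C\ell\,(P+U).
\]
By Gronwall's Lemma $P+U=0$ on $[0,T]$. Consequently, for a.e.\ $t$ we have $\lambda^a=0$, and the Young measure is concentrated on $\{\hat z=z,\ \hat v=v\}$. There $\hat\xi=\eta$, by the injectivity of $SF(z,\cdot)$. Finally $\omega^a=0$, so $\eta=\dot p^a$ by \eqref{eq:pa}.

Now \eqref{eq:means} reads $\dot z=F(z,\dot p^a)$, and $(\ol z_k,\dot p_k)\to(z,\dot p^a)$ in measure. The $z_k$ are bounded, and equicontinuous in time with values in $L^2$, so they converge in $C([0,T];L^2)$. The same then holds for $(\sigma_k)_D$ and, by \eqref{eq:pressure}, for $\sigma_k$.
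\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo:main}]
By \eqref{eq:sat} and \eqref{eq:d0} we have $\Sigma(x):=\max_t|\sigma_D(t;x)|<R$ for a.e.\ $x$. It remains to prove (ev3), \eqref{eq:conv3}, the statement on $\dot p^s$, and the first identity in (ev2).

\emph{Proof of} (ev3) \emph{and of} \eqref{eq:conv3}. We integrate \eqref{eq:orth} with $t'=t$ and drop the nonnegative term $\frac\e2\|p_k(T)\|^2_{L^2}$:
\[
\int_{\Omega_T}(s_k-\varrho_k):\dot p_k\le\int_{\Omega_T}(\sigma_k-\varrho_k):(E\dot w_k-\bA\dot\sigma_k).
\]
By \eqref{eq:conv2} and (P3), the right-hand side tends to $\int_0^T[(\sigma-\varrho)_D:\dot p](\Omega_D)\dd t$. By \eqref{eq:conc}, \eqref{eq:work}, and Proposition~\ref{prop:strong}, the left-hand side tends to
\[
\int_{\Omega_T}(\sigma-\varrho)_D:\dot p^a\dd x\dd t+R\lambda(\ol{\Omega_T})-\int_{\ol{\Omega_T}}\varrho_D:\mathrm d\omega .
\]
Let $B:=\Omega_D\times[0,T]$. The absolutely continuous terms cancel by (P2), and so do the terms containing $\varrho_D$ on $B$, by \eqref{eq:pa}. Outside $B$ we use \eqref{eq:safe} and $|\omega|\le\lambda$. We are left with
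\[
R\lambda(B)+\delta_0\lambda(\ol{\Omega_T}\setminus B)\le\int_0^T[\sigma_D:\dot p]^s(\Omega_D)\dd t\le R\int_0^T|\dot p^s|(\Omega_D)\dd t\le R\lambda(B).
\]
All these inequalities are thus equalities. Since $[\sigma_D:\dot p]^s\le R|\dot p^s|$ and $|\dot p^s(t)|\dd t\le\lambda$ as measures, we obtain (ev3) and $\lambda=|\dot p^s(t)|\dd t$. By \eqref{eq:conc}, the latter is \eqref{eq:conv3}.

\emph{The singular set.} We show that $\varsigma:=\int_0^T|\dot p^s(t)|\dd t$ is singular with respect to the Lebesgue measure. Let $\chi\in C_c^\infty(\Omega)$ be nonnegative, and let a superscript $\delta$ denote mollification in space. By \eqref{eq:pairing}, for a.e.\ $t$ we have $\int\chi\,\sigma_D^\delta:\mathrm d\dot p\to\int\chi\dd[\sigma_D:\dot p]$ as $\delta\to0$. The absolutely continuous parts converge separately, by dominated convergence. Hence (ev3) gives
\[
R\int_\Omega\chi\dd|\dot p^s(t)|=\lim_{\delta\to0}\int_\Omega\chi\,\sigma_D^\delta(t):\mathrm d\dot p^s(t)\le\liminf_{\delta\to0}\int_\Omega\chi\,\Sigma^\delta\dd|\dot p^s(t)| .
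\]
We integrate in time and use Fatou's Lemma. As $\Sigma^\delta\le R$ and $\Sigma^\delta\to\Sigma$ a.e., we get
\[
R\int_\Omega\chi\dd\varsigma\le\int_\Omega\chi\,\Sigma\,\varsigma^a\dd x+R\int_\Omega\chi\dd\varsigma^s .
\]
Thus $(R-\Sigma)\varsigma^a\le0$, that is, $\varsigma^a=0$. A negligible set which carries $\varsigma$ carries $\dot p^s(t)$ for a.e.\ $t$. Finally, in the decomposition $p(t)=\int_0^t\dot p^a\dd t'+\int_0^t\dot p^s\dd t'$ the second term is singular, so the first one is $p^a(t)$. This completes the proof of (ev2) and of the theorem.
\end{proof}

\appendix

\section{Auxiliary results}

\subsection*{The forward averages}
We prove the properties of the operator \eqref{eq:K} used in Proposition~\ref{prop:time}. The functions take values in a Euclidean space, $\K_L^*$ is the adjoint of $\K_L$ in $L^2(\RR)$, and $\Delta_hg(t)=g(t+h)-g(t)$.

\begin{lemma}\label{lemma:K}
For every $g,\xi\in L^2(\RR)$ we have
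\begin{gather*}
\int_\RR(g-\K_Lg)\cdot g\dd t=D_L(g),\qquad\int_\RR|g-\K_Lg|^2\dd t\le2D_L(g),\\
\Big|\int_\RR(g-\K_Lg)\cdot\xi\dd t-\frac12\int_0^\infty\phi_L(h)\int_\RR\Delta_hg\cdot\Delta_h\xi\dd t\dd h\Big|\le\frac{C}{L}\|g\|_{L^2(\RR)}\|\xi\|_{L^2(\RR)} .
\end{gather*}
\end{lemma}

\begin{proof}
Expanding the product, we find
\[
\frac12\int_0^\infty\phi_L(h)\int_\RR\Delta_hg\cdot\Delta_h\xi\dd t\dd h=\int_\RR\Big(g-\frac{\K_L+\K_L^*}2\,g\Big)\cdot\xi\dd t .
\]
For $\xi=g$ this is the first claim. The second one is Jensen's inequality. For the third one it is enough to show that $\K_L-\K_L^*$ has norm at most $C/L$. This follows from Plancherel's Theorem, because the imaginary part of the symbol of $\K_L$ at a frequency $y\ne0$ has modulus
\[
\frac1L\int_{e^{-2L}}^{e^{-L}}\frac{1-\cos(yh)}{|y|h}\,\frac{\dd h}h\le\frac1L\int_0^\infty\frac{1-\cos h}{h^2}\dd h .\qedhere
\]
\end{proof}

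\end{document}
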